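\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddt}{\frac{d}{dt}}
\allowdisplaybreaks

\title{Large solutions of the multi-dimensional compressible Navier--Stokes--Korteweg system: Arbitrarily weak capillarity and no capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known large-data regularity theorems for the multi-dimensional Navier--Stokes--Korteweg system need a capillarity comparable to the viscosity. We study what happens when the capillarity is weak or absent. We work in $\R^N$, $N=2,3$, with arbitrarily large data and no symmetry, and we allow the viscous stress to have a rotational part, as the gradient stress $2\mu(\rho)\nabla u$ does. First, for Bresch--Desjardins viscosities and Bohm capillarity, we prove global regularity however small the capillarity is, for every energy-subcritical adiabatic exponent. Second, we remove the capillarity altogether. For the compressible Navier--Stokes system with viscous force $\dv(\rho^2\nabla u)$ and pressure $\rho^\gamma$, $1\le\gamma<2$, we prove that cavitation is the only possible singularity: a positive lower bound for the density alone controls its upper bound and the regularity of the solution. The proof of this result rests on a linear Gronwall inequality for $\dv u+\Delta\rho$. We do not decide whether cavitation occurs, and the symmetric stress with weak capillarity is not covered.
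\end{abstract}

\section{Introduction}

We consider the following system in $\R^N$, $N=2,3$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)
=\dv\bigl(2\mu(\rho)(\mathbb Du+\sigma\mathbb Au)\bigr)+\nabla(\lambda(\rho)\dv u)+\dv\mathbb K.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$, and $\mathbb Du$, $\mathbb Au$ are the symmetric and antisymmetric parts of $\nabla u$. The capillary force of Korteweg and Dunn--Serrin \cite{DS} is
\[
\dv\mathbb K=\rho\nabla\Bigl(\kappa(\rho)\Delta\rho+\tfrac12\kappa'(\rho)|\nabla\rho|^2\Bigr).
\]
The constant $\sigma\ge0$ measures the rotational viscosity. The value $\sigma=0$ gives the symmetric stress. The value $\sigma=1$ gives the gradient stress, which is also in common use for degenerate viscosities \cite{BD,LX,HLM}. For $\sigma>0$ the system conserves momentum and dissipates energy, but does not conserve angular momentum. We impose
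\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \inf\rho_0>0,\qquad (\rho,u)\to(1,0)\ \text{ as }|x|\to\infty.
\end{equation}

For capillary fluids with $\sigma=0$, the large-data theory concerns the coefficients
\begin{equation}\label{coefI}
\mu=\nu\rho^\alpha,\quad \lambda=2\nu(\alpha-1)\rho^\alpha,\quad
\kappa=\varepsilon^2\alpha^2\rho^{2\alpha-3},\quad P=\rho^\gamma,\quad 0<\varepsilon\le\nu.
\end{equation}
The relevant parameter is $\beta=\sqrt{1-\varepsilon^2/\nu^2}\in[0,1)$, and the Navier--Stokes system corresponds to $\beta\to1$. Huang, Meng and Zhang \cite{HMZ} obtained global strong solutions on the torus for $\alpha=1$, $\beta=0$, and Huang, Gu and Lei \cite{HGL} treated the whole space. Gu, Huang, Meng and Zhou \cite{GHMZ} reached $\alpha<1$ on the torus. Huang, Lei and Zhou \cite{HLZ}, whose paper is our starting point, solved the corresponding Cauchy problem. Huang and Meng \cite{HM} then enlarged the range of $\gamma$ on the torus and found the large-time behavior. The hypotheses of all these papers force $\beta$ to stay away from $1$. The capillarity is therefore a leading effect.

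Without capillarity much less is known. The theorem of Vaigant and Kazhikhov \cite{VK} is two-dimensional and needs a constant shear viscosity. For density-dependent shear viscosity there are global results under symmetry, such as \cite{CZZ,HLM}, and for a large far-field density \cite{HLiZ}. In three dimensions the density can become infinite, both for constant viscosities \cite{MRRS} and for viscosities that grow like a small power of $\rho$ \cite{CLZ}. For constant viscosities with $\lambda<7\mu$, Sun, Wang and Zhang \cite{SWZ} showed that this is the only way to lose regularity. Their argument uses the effective viscous flux, whose gain of regularity is lost when $\mu$ depends on $\rho$. The criteria that we know for variable $\mu$ involve the velocity or derivatives of the density; see, for example, \cite{Zhu}. In one dimension a lower bound for the density suffices \cite{CDNP,CDS}.

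Our first result allows the capillarity to be arbitrarily weak.

\begin{assumption}[Parameters with capillarity]\label{assI}
The coefficients are given by \eqref{coefI}, and
\begin{equation}\label{betasigma}
|\beta-\sigma|<2(1+\sigma)\sqrt{\alpha(1-\alpha)}.
\end{equation}
If $N=2$, then $\frac12<\alpha<1$ and $\gamma\ge1$. If $N=3$, then $\alpha_*<\alpha<1$ and $1\le\gamma<6\alpha-3$, where $\alpha_*=0.676\ldots$ is the real root of $4\alpha^3-2\alpha^2+\alpha=1$.
\end{assumption}

\begin{theorem}\label{thmI}
Let Assumption \ref{assI} hold, and let $\rho_0-1\in H^4(\R^N)$, $u_0\in H^3(\R^N)$. Put $v=u+\nu(1-\beta)\alpha\rho^{\alpha-2}\nabla\rho$. Then \eqref{sys}--\eqref{data} has a unique global solution such that, for every $T<\infty$,
\[
C(T)^{-1}\le\rho\le C(T)\ \text{ on }\R^N\times[0,T],\qquad
(\rho-1,v)\in C([0,T];H^3)\cap L^2(0,T;H^4).
\]
\end{theorem}

\begin{remark}
For the gradient stress, \eqref{betasigma} holds for \emph{every} $0<\varepsilon\le\nu$ if $\alpha<(2+\sqrt3)/4=0.933\ldots$, and for all small $\varepsilon>0$ otherwise. Much less rotational viscosity is enough. For $N=3$ and $\alpha=0.68$, every $0<\varepsilon\le\nu$ is allowed once $\sigma\ge0.04$ and $\sigma\le1$. For $N=2$, each $\sigma>0$ allows every $0<\varepsilon\le\nu$ when $\alpha$ is close to $\frac12$. The bounds are not uniform as $\varepsilon\to0$.
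\end{remark}

\begin{remark}
For $\sigma=0$, condition \eqref{betasigma} reads $\beta^2<4\alpha(1-\alpha)$. The hypotheses of \cite{HLZ} imply $\beta^2<2(1-\alpha)$, and for $N=3$ also $\alpha>0.77$ and $\gamma<5\alpha-\frac73$. Thus Theorem \ref{thmI} contains that parameter range, for data with one more derivative. The energy-critical exponent $6\alpha-3$ also exceeds the bound on $\gamma$ in \cite{HM}. For $\sigma=0$, however, we do not reach $\beta$ close to $1$.
\end{remark}

Our second result concerns a fluid with no capillarity:
\begin{equation}\label{coefII}
\sigma=1,\qquad \mu=\nu\rho^2,\qquad \lambda=\kappa=0,\qquad \nu>0,\qquad P\in C^\infty(0,\infty).
\end{equation}
These viscosities do not satisfy the Bresch--Desjardins (BD) relation. The viscous force is the local limit of the singular Cucker--Smale alignment force \cite{CDS}.

\begin{assumption}[Pressure without capillarity]\label{assII}
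There are $\gamma\in(1,2)$, $C_0>0$ and $A\in\R$, with $A=0$ if $N=3$, such that
\[
|P'(s)-As|+s|P''(s)-A|\le C_0s^{\gamma-1}\qquad\text{for } s\ge1.
\]
\end{assumption}

This includes $P=0$, every power law with exponent less than $2$, and $P=\rho^2$ when $N=2$. No monotonicity is required.

\begin{theorem}\label{thmII}
Assume \eqref{coefII} and $(\rho_0-1,u_0)\in H^3(\R^N)$. Let $T^*$ be the maximal existence time of the solution of \eqref{sys}--\eqref{data} with positive density and
\[
(\rho-1,u)\in C([0,T^*);H^3),\qquad u\in L^2_{\rm loc}([0,T^*);H^4).
\]
\begin{enumerate}
\item[(i)] If Assumption \ref{assII} holds, then either $T^*=\infty$ or $\inf_{\R^N\times[0,T^*)}\rho=0$.
\item[(ii)] For an arbitrary smooth pressure, either $T^*=\infty$ or $\sup_{\R^N\times[0,T^*)}(\rho+\rho^{-1})=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) excludes implosion, and any blow-up of the velocity or of derivatives, as long as the density stays away from zero. It assumes no upper bound and no continuity of the density, and nothing about the velocity. To our knowledge it is the first result of this kind for a three-dimensional compressible Navier--Stokes system. It stops short of global regularity, since we do not know whether smooth positive data can cavitate.
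\end{remark}

Section \ref{sec2} rewrites the two systems and describes the method. Section \ref{sec3} contains the a priori estimates, and Section \ref{sec4} deduces the theorems.

\section{Notations, reformulation, and outline of the proof}\label{sec2}

\subsection{Notations}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $\int f$ for $\int_{\R^N}f\,dx$, and $\dot f=f_t+u\cdot\nabla f$. Our conventions are $(\nabla w)_{ij}=\partial_jw_i$ and $(\dv M)_i=\partial_jM_{ij}$, with summation over repeated indices. We set $h(\rho)=\int_1^\rho P'(s)s^{-1}\,ds$, so that $\nabla P=\rho\nabla h$.

\subsection{Reformulation}

After rescaling $x$ and $t$ by the same factor, we may assume that $2\nu=1$. This does not change $\beta$.

\medskip\noindent\textbf{With capillarity.} Put $z=\alpha\rho^{\alpha-2}\nabla\rho$ and
\[
\mathcal Sw=\dv(\rho^\alpha\mathbb Dw)+(\alpha-1)\nabla(\rho^\alpha\dv w),\qquad
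\mathcal Ww=\dv(\rho^\alpha\mathbb Aw).
\]
Since $z$ is a gradient, $\mathcal Wz=0$. We have
\begin{equation}\label{bd}
\rho\dot z=-\mathcal Su+\mathcal Wu,\qquad \dv\mathbb K=\varepsilon^2\mathcal Sz.
\end{equation}
The first identity is the gradient of $(\rho^\alpha)_t+\dv(\rho^\alpha u)+(\alpha-1)\rho^\alpha\dv u=0$, because $\rho z=\nabla\rho^\alpha$. The second is the generalized Bohm identity \cite{BCNV}. Let $c=(1-\beta)/2>0$, so that $c(1-c)=\varepsilon^2$. For $v=u+cz$, system \eqref{sys} is equivalent to
\begin{equation}\label{sysI}
\left\{\begin{aligned}
&\rho_t+\dv(\rho v)=c\Delta\rho^\alpha,\\
&\rho\dot v+\nabla\rho^\gamma=(1-c)\mathcal Sv+(\sigma+c)\mathcal Wv=\dv\bigl(\rho^\alpha\mathcal T(\nabla v)\bigr),
\end{aligned}\right.
\end{equation}
where
\[
\mathcal T(M)=\frac{1+\sigma}2M+\frac{\beta-\sigma}2M^\top-(1-c)(1-\alpha)(\tr M)\,\mathrm{Id}.
\]
For $\sigma=0$ this is the transformation of \cite{GHMZ,HLZ}, except that we use the smaller root $c$.

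\medskip\noindent\textbf{Without capillarity.} Under \eqref{coefII} the system becomes
\begin{equation}\label{sysII}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\dot u+\nabla h(\rho)=\rho\Delta u+2\nabla\rho\cdot\nabla u=\Delta(\rho u)-u\Delta\rho.
\end{aligned}\right.
\end{equation}
Set
\[
d=\dv u,\qquad e=d+\Delta\rho,\qquad q=e/\rho,\qquad Q=d^2-\partial_iu_j\,\partial_ju_i.
\]
Add the Laplacian of the first equation to the divergence of the second. The terms $\dv\Delta(\rho u)$ cancel, and $\dv(ud-u\cdot\nabla u)=Q$. Hence
\begin{equation}\label{qeq}
\rho\dot q=e_t+\dv(ue)=Q-h'(\rho)\Delta\rho-h''(\rho)|\nabla\rho|^2,\qquad \Delta\rho=\rho q-d.
\end{equation}
The quantity $e$ comes from the theory of Euler alignment \cite{CCTT,ST,HT}. In one dimension $Q=0$, and $\int\rho q^2$ is the main part of an entropy of Constantin, Drivas and Shvydkoy \cite{CDS}. In several dimensions $Q$ is the known obstacle. For instance, the continuation criterion of \cite{LRS} for nonlocal models asks for bounds on $\nabla\rho$ and $\nabla u$.

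\medskip\noindent\textbf{A common form.} Let $w=v$ for \eqref{sysI} and $w=u$ for \eqref{sysII}. In both cases
\begin{equation}\label{common}
w_t=a(\rho)\mathcal Lw+\mathcal B(\rho)[\nabla\rho,\nabla w]-w\cdot\nabla w-h'(\rho)\nabla\rho,
\end{equation}
where $\mathcal B(\rho)$ is bilinear and smooth in $\rho>0$. For \eqref{sysII}, $a=\rho$ and $\mathcal L=\Delta$. For \eqref{sysI},
\[
a=\rho^{\alpha-1},\qquad \mathcal L=\frac{1+\sigma}2(\Delta-\nabla\dv)+\alpha(1-c)\nabla\dv.
\]
The symbol of $-\mathcal L$ is symmetric and positive definite. The local theory of symmetric hyperbolic--parabolic systems \cite{VH}, \cite[Chapter II]{Kaw} therefore gives the following.

\begin{lemma}\label{local}
Let $(\rho_0-1,w_0)\in H^3$ and $\inf\rho_0>0$. Each of \eqref{sysI} and \eqref{sysII} has a unique solution on an interval $[0,T_0]$ with $\inf\rho>0$,
\[
(\rho-1,w)\in C([0,T_0];H^3)\cap C^1([0,T_0];H^1),\qquad w\in L^2(0,T_0;H^4),
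\]
and with $\rho-1\in L^2(0,T_0;H^4)$ for \eqref{sysI}, $\rho_t\in C([0,T_0];H^2)$ for \eqref{sysII}. The time $T_0$ depends only on an upper bound for the $H^3$ norm of the data and a positive lower bound for $\rho_0$.
\end{lemma}

\subsection{Outline of the proof}

\begin{itemize}
\item \textbf{Weak capillarity.} As in \cite{GHMZ,HLZ}, we bound $\int\rho|v|^p$ and then use the diffusion in the density equation. The obstruction to the first step is the term $M^\top$ in $\mathcal T$. Its coefficient is $(\beta-\sigma)/2$, so rotational viscosity compensates for weak capillarity. One De Giorgi inequality then yields both density bounds. We let the velocity bound depend on a power of $\sup\rho$, in the spirit of the bootstrap arguments in \cite{HM,HLM}. This gives the range $\gamma<6\alpha-3$.

\item \textbf{No capillarity: bounded velocity.} The source $Q$ is integrable by the energy estimate. This gives an $L^1$-type bound for $e$, and hence $\rho-1\in L^p$ for $2\le p<N/(N-2)$. That is enough to bound $u$ pointwise.

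\item \textbf{No capillarity: a linear inequality.} Once $u$ is bounded, $|\nabla u|^2$ is controlled in a weighted $L^2$ sense by $|\nabla\log\rho|^2$ and the viscous dissipation. In turn, $|\nabla\log\rho|^2$ is controlled by $\Delta\rho/\rho$, with constants independent of $\sup\rho$. The quadratic source $Q$ thus acts as a linear one.

\item \textbf{Continuation.} The higher-order estimates are common to both systems.
\end{itemize}

\section{A priori estimates}\label{sec3}

Throughout this section we suppose that the maximal time $T^*$ is finite and fix $T<T^*$. Constants $C$ may depend on the data, the parameters and $T^*$, but not on $T$.

\subsection{Preliminaries}

We use the Faber--Krahn inequality
\begin{equation}\label{FK}
\|f\|_2^2\le C\,|\{f\ne0\}|^{2/N}\|\nabla f\|_2^2,\qquad f\in H^1(\R^N),
\end{equation}
and Stampacchia's lemma in the following form.

\begin{lemma}\label{stamp}
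Let $G,s,\eta>0$, and let $\phi\ge0$ be nonincreasing with
\[
\phi(l)\le G^s(l-k)^{-s}\phi(k)^{1+\eta}\qquad\text{for }k_0\le k<l\le k_1.
\]
Put $K=2^{1+1/\eta}G\phi(k_0)^{\eta/s}$. If $k_0+K\le k_1$, then $\phi(k_0+K)=0$.
\end{lemma}

\begin{proof}
By induction, $\phi(k_0+K(1-2^{-j}))\le2^{-js/\eta}\phi(k_0)$ for all $j\ge0$.
\end{proof}

The next lemma is an $L^p$-dissipativity condition of the type studied in \cite{CM}. A similar block decomposition appears in \cite{HLM} for $N=2$.

\begin{lemma}\label{alg}
Under Assumption \ref{assI} there are $p_0>1/(1-\alpha)$ and $c_0>0$ such that
\[
\mathcal T(M):\bigl(M+(r-2)(n\otimes n)M\bigr)\ge c_0|M|^2
\]
for all matrices $M$, all unit vectors $n$ and all $r\in[2,p_0]$.
\end{lemma}

\begin{proof}
By rotation we may take $n=(1,0,\dots,0)$. Let $M'=(M_{ij})_{i,j\ge2}$, and put $x=M_{11}$, $\xi=\tr M'$. Let $M'_0$ and $M'_a$ be the trace-free symmetric part and the antisymmetric part of $M'$. The left side equals
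\begin{align*}
&(1-c)\Bigl[\alpha(r-1)x^2-(1-\alpha)rx\xi+\Bigl(\alpha-\frac{N-2}{N-1}\Bigr)\xi^2\Bigr]
+(1-c)|M_0'|^2+(\sigma+c)|M_a'|^2\\
&\quad+\frac12\sum_{j\ge2}\Bigl[(1+\sigma)\bigl((r-1)M_{1j}^2+M_{j1}^2\bigr)+(\beta-\sigma)rM_{1j}M_{j1}\Bigr].
\end{align*}
This form is positive definite if
\[
(1-\alpha)^2<4\alpha\Bigl(\alpha-\frac{N-2}{N-1}\Bigr)\frac{r-1}{r^2},\qquad
(\beta-\sigma)^2<4(1+\sigma)^2\,\frac{r-1}{r^2}.
\]
The function $(r-1)/r^2$ decreases for $r\ge2$, and equals $\alpha(1-\alpha)$ at $r=1/(1-\alpha)$. At this point the second inequality is \eqref{betasigma}. The first is equivalent to $\alpha>\frac12$ if $N=2$, and to $\alpha>\alpha_*$ if $N=3$. Continuity and compactness finish the proof.
\end{proof}

The following inequalities do not involve the size of $\rho$. The first is a Bernis-type inequality, related to those in \cite{JM}.

\begin{lemma}\label{weighted}
Let $(\rho-1,u)\in H^3$ and $\inf\rho>0$. Put $y=\nabla\log\rho$, $U=\|u\|_\infty$ and
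\[
I=\int\rho|y|^4,\qquad B=\int\frac{|\Delta\rho|^2}{\rho},\qquad
W=\int\rho|\nabla u|^4,\qquad D=\int\rho|\Delta u|^2.
\]
Then, with an absolute constant $C$,
\begin{equation}\label{IW}
I\le53B,\qquad W\le C(U^2D+U^4I).
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\int\rho|\nabla y|^2$. Since $\rho y=\nabla\rho$,
\[
I=-\int\rho\,\bigl(|y|^2\mathrm{Id}+2y\otimes y\bigr):\nabla y\le\sqrt{(N+8)IJ}.
\]
Thus $I\le11J$. Next, $\Delta\rho/\rho=\dv y+|y|^2$ and $\nabla\dv y=\Delta y$. Therefore
\[
B=-\int\rho y\cdot\bigl(\Delta y+\nabla|y|^2\bigr)
=J-\frac12\int\rho y\cdot\nabla|y|^2=J+\frac12\int|y|^2\Delta\rho.
\]
It follows that $I\le11B+\frac{11}2\sqrt{IB}$, which gives $I\le53B$.

Let $H=\int\rho|\nabla^2u|^2$ and $E=\int\rho|y|^2|\nabla u|^2\le\sqrt{IW}$. Integrating by parts twice,
\[
H=D+\int\partial_j\rho\,\partial_ju\cdot\Delta u-\int\partial_k\rho\,\partial_ju\cdot\partial_{jk}u\le D+C\sqrt{EH}.
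\]
So $H\le2D+CE$. Finally,
\[
W=-\int u_i\,\partial_j\bigl(\rho|\nabla u|^2\partial_ju_i\bigr)\le CU\sqrt W\bigl(\sqrt H+\sqrt E\bigr).
\]
Hence $W\le CU^2(D+\sqrt{IW})$, and Young's inequality gives \eqref{IW}.
\end{proof}

\subsection{Upper and lower bounds for the density with capillarity}

In this subsection Assumption \ref{assI} holds and $(\rho,v)$ solves \eqref{sysI}. Note that $1/(1-\alpha)>N$. Define $\Pi\ge0$ by $\Pi''(s)=\gamma s^{\gamma-2}$ and $\Pi(1)=\Pi'(1)=0$, and set
\[
R=\sup_{\R^N\times[0,T]}\rho\ge1,\qquad m=\inf_{\R^N\times[0,T]}\rho,\qquad
V_p=\sup_{0\le t\le T}\Bigl(\int\rho|v|^p\Bigr)^{1/p}.
\]

\begin{proposition}\label{pI1}
For $0\le t\le T$,
\begin{equation}\label{enI}
\int\bigl(\Pi(\rho)+|\nabla\rho^{\alpha-1/2}|^2\bigr)\le C,\qquad |\{\rho>2\}|+|\{\rho<\tfrac12\}|\le C.
\end{equation}
Moreover $V_2\le C$, $\int_0^T\!\int\rho^{\gamma+\alpha-3}|\nabla\rho|^2\,dt\le C$, and for $2<p\le p_0$,
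\begin{equation}\label{Vp}
V_p^2\le C+C\int_0^T\Bigl(\int_{\{\rho>4\}}\rho^{\ell}\Bigr)^{2/p}dt,\qquad \ell=1+\frac p2(2\gamma-\alpha-1).
\end{equation}
\end{proposition}

\begin{proof}
Test the momentum equation in \eqref{sys} by $u$, and the first identity in \eqref{bd} by $\varepsilon^2z$. The operator $\mathcal S$ is symmetric and $\int z\cdot\mathcal Wu=0$. Thus
\[
\ddt\int\Bigl(\frac12\rho|u|^2+\frac{\varepsilon^2}2\rho|z|^2+\Pi\Bigr)
=-\int\rho^\alpha\bigl(|\mathbb Du|^2-(1-\alpha)(\dv u)^2+\sigma|\mathbb Au|^2\bigr)\le0,
\]
because $\alpha>1-1/N$. This proves \eqref{enI}.

For $2\le p\le p_0$ let
\[
g=(1+|v|^2)^{(p-2)/2},\qquad \Psi=\frac{(1+|v|^2)^{p/2}-1}p,\qquad \mathcal E=\int(\rho\Psi+\Pi).
\]
With $n=v/|v|$ and $r=2+(p-2)|v|^2/(1+|v|^2)\in[2,p]$, we have
\[
\nabla(gv)=g\bigl(\nabla v+(r-2)(n\otimes n)\nabla v\bigr).
\]
Test the equations in \eqref{sysI} by $\Pi'(\rho)$ and $gv$, respectively. Lemma \ref{alg} gives
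\[
\mathcal E'+c\alpha\gamma\int\rho^{\gamma+\alpha-3}|\nabla\rho|^2+c_0\int\rho^\alpha g|\nabla v|^2
\le\int\rho^\gamma\dv\bigl((g-1)v\bigr).
\]
For $p=2$ the right side vanishes, which gives the next two assertions.

Let $p>2$. Comparing both sides as $|v|\to0$ and $|v|\to\infty$, we find
\[
|\dv((g-1)v)|\le C(g-1)|\nabla v|,\qquad g-1\le C\min\{\Psi,\Psi^{1-2/p}\},\qquad |v|^p\le C\Psi.
\]
We apply Young's inequality and split the integral at $\rho=4$. Since $2\gamma-\alpha\ge1$,
\[
\mathcal E'\le C\int\rho^{2\gamma-\alpha}(g-1)
\le C\mathcal E+C\mathcal E^{1-2/p}\Bigl(\int_{\{\rho>4\}}\rho^\ell\Bigr)^{2/p}.
\]
Gronwall's inequality for $(1+\mathcal E)^{2/p}$ yields \eqref{Vp}.
\end{proof}

\begin{proposition}\label{pI2}
Let $N<p\le p_0$. Suppose that either $L=R\ge4+2\sup\rho_0$, or $L=m\le\frac14\min\{1,\inf\rho_0\}$. Then
\begin{equation}\label{LV}
L^{\alpha-1+1/p}\le CV_p.
\end{equation}
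\end{proposition}

\begin{proof}
In the first case put $f_k=(\rho-k)_+$ for $k\in[k_0,k_1]=[R/2,R]$. In the second put $f_k=(-\rho-k)_+$ for $k\in[k_0,k_1]=[-2m,-m]$. Let $\phi(k)=\sup_t|\{f_k(t)>0\}|$.

We have $f_k(0)=0$, and $L/2\le\rho\le2L$ wherever $f_k>0$. Also $\phi(k_0)\le C$ by \eqref{enI}. Testing the first equation in \eqref{sysI} by $\pm f_k$ gives
\[
\ddt\|f_k\|_2^2+C^{-1}L^{\alpha-1}\|\nabla f_k\|_2^2
\le CL^{3-\alpha}\int_{\{f_k>0\}}|v|^2\le CL^{3-\alpha-2/p}V_p^2\phi(k)^{1-2/p}.
\]
By \eqref{FK}, the second term on the left is at least $C^{-1}L^{\alpha-1}\phi(k)^{-2/N}\|f_k\|_2^2$. Hence, for $l>k$,
\[
(l-k)^2\phi(l)\le\sup_t\|f_k\|_2^2\le CL^{4-2\alpha-2/p}V_p^2\,\phi(k)^{1+2/N-2/p}.
\]
Lemma \ref{stamp} applies with $K\le CL^{2-\alpha-1/p}V_p$. By the definition of $L$, we have $\phi(k)>0$ for all $k<k_1$. Therefore $K\ge k_1-k_0\ge L/2$, which is \eqref{LV}.
\end{proof}

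\begin{proposition}\label{pI3}
We have $C^{-1}\le\rho\le C$ on $\R^N\times[0,T]$, and $V_p\le C$ for $2\le p\le p_0$.
\end{proposition}

\begin{proof}
By \eqref{enI} and \eqref{FK}, the function $(\rho^{\alpha-1/2}-2^{\alpha-1/2})_+$ is bounded in $L^\infty(0,T;H^1)$.

If $N=2$, it follows that $\int_{\{\rho>4\}}\rho^\ell\le C$ for each finite $\ell$. So $V_p\le C$ by \eqref{Vp}. Choose $2<p<1/(1-\alpha)$. The exponent in \eqref{LV} is then positive, and we get $R\le C$.

Let $N=3$. Apply Sobolev's inequality to the same function and to the analogous truncation of $\rho^{(\gamma+\alpha-1)/2}$. By Proposition \ref{pI1},
\[
\sup_t\int_{\{\rho>4\}}\rho^{6\alpha-3}\le C,\qquad
\int_0^T\Bigl(\int_{\{\rho>4\}}\rho^{3(\gamma+\alpha-1)}\Bigr)^{1/3}dt\le C.
\]
For $3<p<\min\{6,1/(1-\alpha)\}$, H\"older's inequality gives
\[
\int_0^T\Bigl(\int_{\{\rho>4\}}\rho^\zeta\Bigr)^{2/p}dt\le C,\qquad
\zeta=\frac p2(\gamma+\alpha-1)+\Bigl(1-\frac p6\Bigr)(6\alpha-3).
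\]
So \eqref{Vp} implies $V_p^2\le CR^{\max\{\omega,0\}}$, where
\[
\omega=\frac2p(\ell-\zeta)=\gamma-1-\frac4p(3\alpha-2).
\]
At $p=3$, the inequality $\omega<2(\alpha-1+1/p)$ is exactly $\gamma<6\alpha-3$. It therefore holds for some $p>3$ in the above range. Since $\alpha-1+1/p>0$, \eqref{LV} gives $R\le C$.

In both dimensions, \eqref{enI} and \eqref{Vp} now give $V_p\le C$ for all $2\le p\le p_0$. For $p=p_0$ the exponent in \eqref{LV} is negative. Hence $m\ge C^{-1}$.
\end{proof}

\subsection{Upper bound for the density without capillarity}\label{subII}

In this subsection $(\rho,u)$ solves \eqref{sysII}, Assumption \ref{assII} holds, and
\begin{equation}\label{delta}
\rho\ge\delta>0\qquad\text{on }\R^N\times[0,T^*).
\end{equation}
Constants may also depend on $\delta$. Put $F=|P(\rho)-P(1)|/\rho$. Assumption \ref{assII} and \eqref{delta} give
\begin{equation}\label{hF}
|h'(\rho)|\le C,\qquad |h''(\rho)|\le C\rho^{\gamma-3},\qquad F\le C|\rho-1|.
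\end{equation}
If $N=3$, they also give $F\le C|\rho-1|^{\gamma-1}$.

\begin{proposition}\label{pII1}
We have
\begin{equation}\label{enII}
\sup_{0\le t\le T}\bigl(\|u\|_2+\|\rho-1\|_2\bigr)+\int_0^T\|\nabla u\|_2^2\,dt\le C.
\end{equation}
Moreover, there is $r>N$ such that $\sup_{0\le t\le T}\|F\|_r\le C$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Energy.} The two equations give
\begin{align*}
\ddt\int\Bigl(\frac12\rho|u|^2+(\rho-1)^2\Bigr)+\|\rho\nabla u\|_2^2
&=\int\bigl(P(\rho)-P(1)-\rho^2+1\bigr)d\\
&\le C\|\rho-1\|_2\|\rho\nabla u\|_2.
\end{align*}
Gronwall's inequality and \eqref{delta} yield \eqref{enII}.

\textbf{Step 2: An $L^1$-type bound for $e$.} Let $\Theta(s)=\sqrt{1+s^2}-1$. Then
\[
|\Theta'|\le1,\qquad \Theta'(s)^2\le s\Theta'(s)\le2\Theta(s),\qquad \min\{|s|,s^2\}\le3\Theta(s).
\]
By Lemma \ref{local}, $q\in C([0,T];H^1)\cap C^1([0,T];L^2)$. We may therefore test \eqref{qeq} by $\Theta'(q)$. For $\Lambda=\int\rho\,\Theta(q)$, we find from \eqref{hF} that
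\begin{align*}
\Lambda'&=\int\Theta'(q)\bigl(Q-h'(\rho)(\rho q-d)-h''(\rho)|\nabla\rho|^2\bigr)\\
&\le C\Lambda+C\|\nabla u\|_2^2+C\int\rho^{\gamma-3}|\nabla\rho|^2.
\end{align*}
Let $\psi=\int_1^\rho s^{\gamma-3}\,ds$. Since $\gamma<2$, we have $|\psi|\le C\min\{1,|\rho-1|\}$, and hence $\rho\psi^2\le C(\rho-1)^2$. Treating the sets $\{|q|>1\}$ and $\{|q|\le1\}$ separately, we obtain
\[
\int\rho^{\gamma-3}|\nabla\rho|^2=-\int\psi\,\Delta\rho=\int\psi\,(d-\rho q)
\le C\bigl(\|\rho-1\|_2^2+\|\nabla u\|_2^2+\Lambda\bigr).
\]
Gronwall's inequality and \eqref{enII} give $\Lambda\le C$.

\textbf{Step 3: Integrability of the density.} Write
\begin{gather*}
(1-\Delta)(\rho-1)=f_1+f_2+\dv u,\\
f_1=-\rho q\mathbf 1_{\{|q|>1\}},\qquad f_2=\rho-1-\rho q\mathbf 1_{\{|q|\le1\}}.
\end{gather*}
By Step 2, $\|f_1\|_1\le C$. Since $|f_2|\le2|\rho-1|+|q|\mathbf 1_{\{|q|\le1\}}$, also $\|f_2\|_2\le C$. Thus $(1-\Delta)^{-1}(f_2+\dv u)$ is bounded in $H^1$. The kernel of $(1-\Delta)^{-1}$ belongs to $L^p$ for $1\le p<N/(N-2)$, where $N/(N-2)=\infty$ if $N=2$. Consequently
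\[
\|\rho-1\|_p\le C_p\qquad\text{for }2\le p<N/(N-2).
\]
If $N=2$, take $r=3$ and use \eqref{hF}. If $N=3$, take $r>3$ with $r(\gamma-1)<3$. Then $F^r\le C|\rho-1|^p$ for $p=\max\{2,r(\gamma-1)\}<3$.
\end{proof}

\begin{proposition}\label{pII2}
We have $|u|\le C$ on $\R^N\times[0,T]$.
\end{proposition}

\begin{proof}
Fix a component $u_i$ and a sign. For $k\ge k_0=1+\|u_0\|_\infty$, put
\[
f_k=(\pm u_i-k)_+,\qquad \vartheta=1-\frac2r,\qquad \phi(k)=\int_0^T|\{f_k(t)>0\}|^\vartheta\,dt.
\]
By \eqref{enII}, $\phi(k_0)\le C$. Test the $i$-th component of $\rho\dot u+\nabla P=\dv(\rho^2\nabla u)$ by $\pm f_k$. This gives
\[
\ddt\int\rho f_k^2+\int\rho^2|\nabla f_k|^2\le\int_{\{f_k>0\}}F^2\le C|\{f_k>0\}|^\vartheta.
\]
By \eqref{delta},
\[
\sup_t\|f_k\|_2^2+\int_0^T\|\nabla f_k\|_2^2\,dt\le C\phi(k).
\]
Let $s=2\vartheta+4/N$, which exceeds $2$ because $r>N$. The Gagliardo--Nirenberg inequality reads $\|f\|_{s/\vartheta}^s\le C\|f\|_2^{s-2}\|\nabla f\|_2^2$. Hence, for $l>k$,
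\[
(l-k)^s\phi(l)\le\int_0^T\|f_k\|_{s/\vartheta}^s\,dt\le C\phi(k)^{s/2}.
\]
Lemma \ref{stamp} gives $\pm u_i\le C$.
\end{proof}

The next proposition is the central estimate for Theorem \ref{thmII}.

\begin{proposition}\label{pII3}
We have $\sup_{0\le t\le T}\bigl(\|\rho\|_\infty+\|\rho-1\|_{H^2}+\|u\|_{H^1}\bigr)\le C$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{weighted} and put
\[
X=\int\rho q^2,\qquad Z=\|\nabla u\|_2^2,\qquad Y=1+X+Z.
\]
Since $\Delta\rho=\rho q-d$, \eqref{delta} gives $B\le CY$. By Lemma \ref{weighted} and Proposition \ref{pII2},
\begin{equation}\label{linear}
I+B\le CY,\qquad W\le C(D+Y).
\end{equation}

Test \eqref{qeq} by $2q$. We have $|Q|\le C\rho|\nabla u|^2$ by \eqref{delta}, and $|h'|+\rho|h''|\le C$ by \eqref{hF}. Therefore
\begin{equation}\label{Xeq}
X'\le C\int|q|\bigl(\rho|\nabla u|^2+|\Delta\rho|+\rho|y|^2\bigr)\le C\sqrt X\bigl(\sqrt W+\sqrt B+\sqrt I\bigr).
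\end{equation}

Next, test the second equation in \eqref{sysII} by $-2\Delta u$. Young's inequality gives
\begin{equation}\label{Zeq}
Z'+D\le C\int\Bigl(\rho|y|^2|\nabla u|^2+\frac{|u|^2|\nabla u|^2}\rho+\rho|y|^2\Bigr)
\le C\bigl(\sqrt{IW}+Z+\sqrt B\bigr).
\end{equation}
In the last step we used $\sqrt s\,|\log s|\le|s-1|$, which implies
\[
\int\rho|y|^2=-\int\log\rho\,\Delta\rho\le\|\rho-1\|_2\sqrt B.
\]
Adding \eqref{Xeq} and \eqref{Zeq} and inserting \eqref{linear}, we obtain
\[
Y'+D\le CY+C\sqrt{Y(D+Y)}\le\frac12D+CY.
\]
Hence $Y\le C$.

It follows that $\|\nabla\rho^{1/4}\|_4^4=4^{-4}I\le C$. Also $|\rho^{1/4}-1|^4\le(\rho-1)^2$. So $\rho^{1/4}-1$ is bounded in $W^{1,4}\hookrightarrow L^\infty$. Finally, $\|\Delta\rho\|_2^2\le\|\rho\|_\infty B\le C$. Together with \eqref{enII}, this proves the proposition.
\end{proof}

\subsection{Higher-order estimates}

In both settings we now have $C^{-1}\le\rho\le C$. For $j=0,1,2$ put
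\[
E_j=-\int\nabla^jw:\mathcal L\nabla^jw,\qquad R_j=\nabla^jw_t-a(\rho)\nabla^j\mathcal Lw.
\]
By Plancherel's theorem, $E_j$ is comparable to $\|\nabla^{j+1}w\|_2^2$, and $\|\nabla^j\mathcal Lw\|_2$ is comparable to $\|\nabla^{j+2}w\|_2$. Differentiate \eqref{common} $j$ times and test by $-\nabla^j\mathcal Lw$. For some $c_1>0$ independent of $T$, this gives
\begin{equation}\label{Ej}
E_j'+c_1\|\nabla^{j+2}w\|_2^2\le C\|R_j\|_2^2.
\end{equation}

\begin{proposition}\label{pI4}
Under Assumption \ref{assI}, the solution of \eqref{sysI} satisfies
\[
\sup_{0\le t\le T}\bigl(\|\rho-1\|_{H^2}+\|v\|_{H^1}\bigr)+\int_0^T\|\nabla^3\rho\|_2^2\,dt\le C.
\]
\end{proposition}

\begin{proof}
By Propositions \ref{pI1} and \ref{pI3}, $\|\rho-1\|_{H^1}+\|v\|_2+\|v\|_p\le C$ for some $p\in(N,6)$. The density is a bounded solution of
\[
\rho_t-\dv(c\alpha\rho^{\alpha-1}\nabla\rho)=-\dv(\rho v).
\]
This equation is uniformly parabolic, $\rho v$ is bounded in $L^\infty(0,T;L^p)$ with $p>N$, and $\rho_0$ is Lipschitz. The De Giorgi--Nash theorem \cite[Chapter III, Theorem 10.1]{LSU}, applied on unit balls, gives $\sup_t\|\rho\|_{C^\theta(\R^N)}\le C$ for some $\theta>0$.

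Put
\[
\mathcal D=\|\nabla^2v\|_2^2+\|\nabla^3\rho\|_2^2,\qquad
\mathcal N=\|v\|_6^6+\|\nabla v\|_3^3+\|\nabla\rho\|_6^6+\|\nabla^2\rho\|_3^3.
\]
We claim that, for every $\eta>0$,
\begin{equation}\label{absorb}
\mathcal N\le\eta\mathcal D+C_\eta.
\end{equation}
Since $p>N$, the Gagliardo--Nirenberg inequality gives $\|v\|_6\le C\|\nabla^2v\|_2^\tau$ with $\tau<\frac13$. It also gives $\|\nabla v\|_3^2\le C\|v\|_6\|\nabla^2v\|_2$. This settles the two terms in $v$.

Let $\rho_\varrho$ be the mollification of $\rho$ at scale $\varrho$, and let $f=\rho-\rho_\varrho$. Then $\|f\|_\infty\le C\varrho^\theta$ and
\[
\|\nabla f\|_6^6+\|\nabla^2f\|_3^3\le C\bigl(\|f\|_\infty^4+\|f\|_\infty\bigr)\|\nabla^3\rho\|_2^2.
\]
On the other hand, $\|\nabla\rho_\varrho\|_6+\|\nabla^2\rho_\varrho\|_3\le C_\varrho\|\nabla\rho\|_2$. A small choice of $\varrho$ proves \eqref{absorb}.

Now $|R_0|\le C(|v|+|\nabla\rho|)|\nabla v|+C|\nabla\rho|$. So \eqref{Ej} gives
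\[
E_0'+c_1\|\nabla^2v\|_2^2\le C(1+\mathcal N).
\]
The gradient of the density equation has the form $\nabla\rho_t=c\alpha\rho^{\alpha-1}\nabla\Delta\rho+S$, where
\[
|S|\le C|\nabla^2v|+C(|v|+|\nabla\rho|)(|\nabla v|+|\nabla^2\rho|)+C|\nabla\rho|^3.
\]
Testing by $-\nabla\Delta\rho$ gives
\[
\ddt\|\Delta\rho\|_2^2+C^{-1}\|\nabla^3\rho\|_2^2\le C\|\nabla^2v\|_2^2+C\mathcal N.
\]
Add a large multiple of the inequality for $E_0$, apply \eqref{absorb}, and integrate in time.
\end{proof}

\begin{proposition}\label{top}
In the setting of Proposition \ref{pI4}, and in that of Section \ref{subII},
\[
\sup_{0\le t\le T}\bigl(\|\rho-1\|_{H^3}+\|w\|_{H^3}\bigr)\le C.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{pI4} or \ref{pII3}, we have $\|\rho-1\|_{H^2}+\|w\|_{H^1}\le C$. From \eqref{common},
\begin{align*}
|R_1|\le{}&C(|w|+|\nabla\rho|)|\nabla^2w|+C\b(|\nabla w|+|\nabla^2\rho|+|\nabla\rho|^2\bigr)|\nabla w|\\
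&+C\bigl(|\nabla^2\rho|+|\nabla\rho|^2\bigr).
\end{align*}
By the Sobolev embeddings and interpolation, for every $\eta>0$,
\[
\|R_1\|_2\le C\bigl(1+\|\nabla^2w\|_3+\|\nabla w\|_\infty\bigr)
\le C\bigl(1+\|\nabla w\|_{H^{7/4}}\bigr)\le\eta\|\nabla^3w\|_2+C_\eta.
\]
Thus \eqref{Ej} with $j=1$ gives
\[
\sup_t\|w\|_{H^2}\le C,\qquad \int_0^Tb^2\,dt\le C,\qquad\text{where } b=1+\|\nabla w\|_{H^2}.
\]

Put $G=1+\|\rho-1\|_{H^3}^2$. We use that $H^2$ is an algebra, and that
\[
\|[\nabla^2,a(\rho)]f\|_2\le C\|\nabla\rho\|_{H^2}\|f\|_{H^1}.
\]
These facts give $\|R_2\|_2^2\le Cb^2G$. Hence
\begin{equation}\label{E2}
E_2'+c_1\|\nabla^4w\|_2^2\le Cb^2G.
\end{equation}

For \eqref{sysII}, the standard $H^3$ estimate for the transport equation gives
\[
G'\le CbG+C\|\nabla^4w\|_2\sqrt G.
\]
We add this to \eqref{E2} and apply the inequalities of Young and Gronwall.

For \eqref{sysI}, the same product estimates give
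\[
\|\Delta\rho_t-c\alpha\rho^{\alpha-1}\Delta^2\rho\|_2\le C(G+b).
\]
Testing by $-\Delta^2\rho$ yields $\ddt\|\nabla\Delta\rho\|_2^2\le C(G^2+b^2)$. Here $G\le C(1+\|\nabla\Delta\rho\|_2^2)$, and $\int_0^TG\,dt\le C$ by Proposition \ref{pI4}. Gronwall's inequality gives $G\le C$. Then \eqref{E2} gives $E_2\le C$.
\end{proof}

\section{Proof of Theorems \ref{thmI} and \ref{thmII}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmI}]
The assumptions on the data imply $(\rho_0-1,v_0)\in H^3$. Lemma \ref{local} provides a unique maximal solution of \eqref{sysI} on $[0,T^*)$, and $u=v-cz$ then solves \eqref{sys}.

Suppose that $T^*<\infty$. By Propositions \ref{pI3} and \ref{top}, the quantities $\|\rho^{-1}\|_\infty$ and $\|(\rho-1,v)\|_{H^3}$ are bounded on $[0,T^*)$. Lemma \ref{local} therefore applies at every time $t<T^*$ with a lifespan independent of $t$. Taking $t$ close to $T^*$ extends the solution beyond $T^*$, which is impossible. So $T^*=\infty$.
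\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}]
For (i), suppose that $T^*<\infty$ and that \eqref{delta} holds for some $\delta>0$. Proposition \ref{top} bounds $\|(\rho-1,u)\|_{H^3}$ on $[0,T^*)$. As before, Lemma \ref{local} extends the solution beyond $T^*$, a contradiction.

For (ii), suppose that $T^*<\infty$ and $\delta\le\rho\le\delta^{-1}$ on $\R^N\times[0,T^*)$. Choose a smooth pressure that agrees with $P$ on $(0,\delta^{-1}]$ and is constant for large densities. It satisfies Assumption \ref{assII}, and $(\rho,u)$ solves the system with this pressure as well. Proposition \ref{top} again bounds $\|(\rho-1,u)\|_{H^3}$ on $[0,T^*)$. Lemma \ref{local}, applied to the original system, gives the same contradiction.
\end{proof}

\end{document}
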